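\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\EM}{\mathcal E_M}
\newcommand{\D}{\mathcal D}
\newcommand{\cinfty}{\mathcal C^\infty}
\newcommand{\comp}{\subset\subset}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Generalized flows on manifolds via the transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kunzinger, Oberguggenberger, Steinbauer
and Vickers that, on a complete Riemannian manifold, a globally bounded Colombeau
vector field with first derivatives of logarithmic growth has a unique generalized
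flow and unique generalized integral curves. The proof works with the scalar
functions transported by the regularized flows. One commutator estimate gives
existence, and uniqueness then follows from the fundamental theorem of calculus.
In particular, uniqueness needs no logarithmic bound once the regularized flows
are known to be moderate.
\end{abstract}

\section{Introduction}\label{sec:intro}

Vector fields with jumps or stronger singularities appear in Hamiltonian mechanics
(\cite{marsden}) and in general relativity (\cite{book}, Ch.\ 5). Their flows cannot
be described by distributions, which do not take values in manifolds. In
Colombeau's theory (\cite{col}) such a field is represented by a net
$(\xi_\eps)_\eps$ of smooth fields, and the manifold-valued generalized functions
of \cite{gfvm,gprg,gfvm2} provide a space in which to look for its flow.

The basic result in this setting is the global flow theorem of Kunzinger,
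Oberguggenberger, Steinbauer and Vickers (\cite{flows}, Th.\ 3.6), with its
companion for initial value problems (\cite{flows}, Th.\ 3.5). Their proof starts
from the Euclidean case. On a manifold, uniqueness of integral curves is obtained
by covering a compact set with convex normal charts, choosing a uniform time step,
applying Gronwall's lemma in each chart, and continuing from step to step. The
derivatives of the flow are bounded by a second Gronwall argument, which follows
each trajectory through a chain of charts. Uniqueness of the flow is then reduced to
that of integral curves by a point value theorem. The result is restated in
\cite{survey,KK}, and we know of no other proof on manifolds. The later local theory
of Erlacher and Grosser (\cite{EG}) likewise applies Gronwall's lemma under a
logarithmic bound twice, for uniqueness and for dependence on parameters.

The purpose of this note is to prove both theorems directly. If $\Phi^\eps$ is the
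flow of $\xi_\eps$ and $f$ is a test function, then $u=f\circ\Phi^\eps$ has compact
support in space and solves the \emph{linear} equation $\pa_tu=\xi_\eps u$. Its
derivatives can be estimated in the supremum norm on the whole manifold, so it does
not matter which charts a trajectory visits. This gives existence. Moreover,
$u(t-s,y(s))$ is constant in $s$ if $y$ is an integral curve of $\xi_\eps$, and its
derivative is a moderate factor times a negligible one if $y$ is an integral curve
up to a negligible error. This gives uniqueness, with no further use of Gronwall's
lemma. Convex neighborhoods, time steps, the point value theorem and the Euclidean
case are not needed, and neither is an embedding of the manifold.

The ingredients are classical. Studying a flow through its action on smooth functions
is the viewpoint of the chronological calculus of Agrachev and Gamkrelidze
(\cite{AG}). Lemma \ref{lem:mod} is the usual commutator estimate for a transport
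equation; estimates of this kind with logarithmically growing coefficients are
standard for hyperbolic equations in Colombeau algebras (\cite{LO,MObook}).
Identity (\ref{eq:alekseev}) is the nonlinear variation of constants formula of
Alekseev and Gr\"obner (\cite{alekseev,groebner}; see \cite{eldering}, App.\ E, for
manifolds), applied to a test function. Our contribution is to combine them so that
uniqueness of the generalized flow becomes a consequence of its construction.

Section \ref{sec:geo} recalls the spaces involved. The proof is given in Section
\ref{sec:ex} and uses no result of \cite{flows}. In Section \ref{sec:compl} we note
that it applies under weaker hypotheses.

\section{Manifold-valued generalized functions}\label{sec:geo}

This section fixes the notation, which follows \cite{book,flows}, and states the
facts about generalized maps that will be used. None of them is a solvability
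or stability result for differential equations.
\medskip

Let $X$ and $Z$ be smooth paracompact Hausdorff manifolds. We fix a Riemannian metric
$h$ on $X$, with norm $\|\,.\,\|_h$ and distance $d_h$ (infinite between different
components). We write $\D(X)$ for the smooth functions with compact support,
$\|\,.\,\|_\infty$ for the supremum norm on $X$, and $K\comp X$ for a compact subset.
Nets are indexed by $\eps\in(0,1]$. Asymptotic estimates are meant for small $\eps$,
and $C$, $N$ denote positive constants that do not depend on $\eps$ and may change
from line to line.

A net of numbers is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$, and
\emph{negligible} if it is $O(\eps^m)$ for all $m$. The space $\EM(Z)$ consists of the
nets in $\cinfty(Z)$ each of whose partial derivatives, in any chart, has a moderate
supremum on every compact set. A generalized vector field $\xi\in\G^1_0(X)$ is a class
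of nets $(\xi_\eps)_\eps$ of smooth vector fields whose local components
$\xi^j_\eps$ are moderate in this sense, modulo nets that are negligible on compact
sets. A point $\tilde x\in\tilde X_c$ is a class of nets $(x_\eps)_\eps$ that stay in
a compact set for small $\eps$, two nets being identified if their distance is
negligible.

A net $(v_\eps)_\eps$ in $\cinfty(Z,X)$ is \emph{c-bounded} if for each $K\comp Z$
there is $K'\comp X$ with $v_\eps(K)\subseteq K'$ for small $\eps$. The space
$\G[Z,X]$ is the quotient of the set $\EM[Z,X]$ of moderate c-bounded nets by an
equivalence relation $\sim$. Both are defined by means of charts in \cite{gfvm}. We
use these definitions in the following equivalent form (\cite{gfvm2}, Prop.\ 3.2 and
Th.\ 3.3; see also \cite{survey}, Sec.\ 3).
\begin{itemize}
\item[(A)] A c-bounded net $(v_\eps)_\eps$ belongs to $\EM[Z,X]$ if and only if
 $(f\circ v_\eps)_\eps\in\EM(Z)$ for all $f\in\D(X)$.
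\item[(B)] For nets in $\EM[Z,X]$, the relation $(v_\eps)_\eps\sim(w_\eps)_\eps$
 is equivalent to each of the following conditions:
 \begin{itemize}
 \item[--] $\sup_K d_h(v_\eps,w_\eps)$ is negligible for all $K\comp Z$;
 \item[--] $\sup_K|f\circ v_\eps-f\circ w_\eps|$ is negligible for all $K\comp Z$ and
  $f\in\D(X)$.
 \end{itemize}
\end{itemize}
Since the nets are c-bounded, a cut-off shows that it makes no difference whether $f$
ranges over $\D(X)$ or over $\cinfty(X)$.

Finally, we recall what the equations below mean. Composition of generalized maps is
performed on representatives (\cite{gfvm2}, Th.\ 3.6). So is the formation of
$\pa_tv$ and $\xi\circ v$ for $v\in\G[\R\times Z,X]$, where $Z$ may be a point
(\cite{gprg}, Sec.\ 4). These two are elements of the hybrid space
$\G^h[\R\times Z,TX]$. Its representatives are nets of maps into $TX$ that have
c-bounded base maps and are moderate in bundle charts. Two such nets are identified
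if the distance of their base maps tends to zero and their expressions in bundle
charts differ negligibly, with all derivatives, on compact sets. Now $\pa_tv_\eps$
and $\xi_\eps\circ v_\eps$ lie over the same c-bounded base map $v_\eps$. The
condition of order zero, in finitely many bundle charts, therefore gives:
\begin{itemize}
\item[(C)] If $\pa_tv=\xi\circ v$ in $\G^h[\R\times Z,TX]$, then for any
 representatives and any $K\comp\R\times Z$ the net
 $\sup_K\|\pa_tv_\eps-\xi_\eps\circ v_\eps\|_h$ is negligible.
\end{itemize}

\section{Existence and uniqueness}\label{sec:ex}

We begin with two lemmas. In both, $(\xi_\eps)_\eps$ is a representative of
$\xi\in\G^1_0(X)$ such that each $\xi_\eps$ is complete and the flows
$\Phi^\eps:\R\times X\to X$ form a c-bounded net. Fix $f\in\D(X)$ and $T>0$, and put
\[
 u^\eps_t:=f\circ\Phi^\eps_t,\qquad\text{where }\Phi^\eps_t=\Phi^\eps(t,.)\,.
\]
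Differentiating $u^\eps_{t+s}=u^\eps_t\circ\Phi^\eps_s$ at $s=0$ gives the transport
equation
\begin{equation}\label{eq:transport}
 \pa_tu^\eps_t=\xi_\eps u^\eps_t .
\end{equation}
By c-boundedness there is $L\comp X$ such that, for small $\eps$,
\begin{equation}\label{eq:supp}
 \supp u^\eps_t=\Phi^\eps_{-t}(\supp f)\subseteq L\qquad(|t|\le T).
\end{equation}

\begin{lemma}\label{lem:mod}
Suppose that in every chart $\xi^j_\eps$ and $\pa_i\xi^j_\eps$ are $O(|\log\eps|)$
uniformly on compact sets. Then $(\Phi^\eps)_\eps\in\EM[\R\times X,X]$.
\end{lemma}

\begin{proof}
Choose finitely many charts, and for each a function $\chi$ with compact support in
its domain, such that the sets $\{\chi=1\}$ cover $L$. For smooth $v$ supported in
$L$ let
\[
 \|v\|_k:=\max_P\|Pv\|_\infty ,
\]
where $P$ runs through the finitely many operators $\chi\pa^\alpha$, $|\alpha|\le k$,
belonging to these charts. Coordinate changes have bounded derivatives on compact
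sets. Hence $|\pa^\gamma v|\le C\|v\|_{|\gamma|}$ on all of $\supp\chi$, in each of
the charts.

Let $k\ge1$ and let $P=\chi\pa^\alpha$ be one of these operators. By the Leibniz rule,
\[
 [P,\xi_\eps]v
 =\chi\sum_j\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}\,
   (\pa^\beta\xi^j_\eps)\,\pa^{\alpha-\beta}\pa_jv\;-\;(\xi_\eps\chi)\,\pa^\alpha v .
\]
The last term and the terms with $|\beta|=1$ have coefficients $O(|\log\eps|)$ and
contain at most $k$ derivatives of $v$. The others have moderate coefficients and
contain at most $k-1$ derivatives of $v$. Thus
\begin{equation}\label{eq:comm}
 \|[P,\xi_\eps]v\|_\infty\le C|\log\eps|\,\|v\|_k+C\eps^{-N}\|v\|_{k-1}.
\end{equation}
By (\ref{eq:transport}), the function $s\mapsto(Pu^\eps_s)(\Phi^\eps_{t-s}(x))$ has
derivative $([P,\xi_\eps]u^\eps_s)(\Phi^\eps_{t-s}(x))$. We integrate from $0$ to
$t\in[0,T]$ and take the supremum over $x\in X$ and over $P$. By (\ref{eq:supp}) and
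(\ref{eq:comm}),
\[
 \|u^\eps_t\|_k\le\|f\|_k+CT\eps^{-N}\sup_{0\le s\le T}\|u^\eps_s\|_{k-1}
 +C|\log\eps|\int_0^t\|u^\eps_s\|_k\,ds .
\]
Since $e^{CT|\log\eps|}=\eps^{-CT}$, Gronwall's lemma yields
\[
 \sup_{0\le t\le T}\|u^\eps_t\|_k\le
 \eps^{-CT}\Big(\|f\|_k+CT\eps^{-N}\sup_{0\le t\le T}\|u^\eps_t\|_{k-1}\Big).
\]
As $\|u^\eps_t\|_0\le C\|f\|_\infty$, induction shows that the left hand side is
moderate for every $k$. Replacing $\xi_\eps$ by $-\xi_\eps$ covers $-T\le t\le0$.

Finally, (\ref{eq:transport}) gives
$\pa^\alpha\pa_t^lu^\eps_t=\pa^\alpha(\xi_\eps)^lu^\eps_t$, which is a finite sum of
space derivatives of $u^\eps_t$ with moderate coefficients. Since $T$ was arbitrary,
$(f\circ\Phi^\eps)_\eps\in\EM(\R\times X)$, and the claim follows from (A).
\end{proof}

The second lemma compares an arbitrary curve with an integral curve. It makes no
logarithmic assumption.

\begin{lemma}\label{lem:stab}
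Suppose that $(\Phi^\eps)_\eps\in\EM[\R\times X,X]$. Then there are $C,N,\eps_0>0$
such that for all $\eps<\eps_0$, all smooth curves $y:\R\to X$ and all $p\in X$,
\begin{equation}\label{eq:stab}
 \sup_{|t|\le T}|f(y(t))-f(\Phi^\eps_t(p))|\le C\eps^{-N}
 \Big(d_h(y(0),p)+T\sup_{|s|\le T}\|\dot y(s)-\xi_\eps(y(s))\|_h\Big).
\end{equation}
\end{lemma}

\begin{proof}
By (A) and (\ref{eq:supp}) we have $\|du^\eps_t\|_h\le C\eps^{-N}$ on all of $X$ for
$|t|\le T$. Integrating along curves from $p$ to $y(0)$ and taking the infimum of
their lengths gives
\[
 |u^\eps_t(y(0))-f(\Phi^\eps_t(p))|=|u^\eps_t(y(0))-u^\eps_t(p)|
 \le C\eps^{-N}d_h(y(0),p).
\]
Next we apply the fundamental theorem of calculus to $s\mapsto u^\eps_{t-s}(y(s))$.
By (\ref{eq:transport}),
\begin{equation}\label{eq:alekseev}
 f(y(t))-u^\eps_t(y(0))=\int_0^t du^\eps_{t-s}\big(\dot y(s)-\xi_\eps(y(s))\big)\,ds .
\end{equation}
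The same bound on $du^\eps$ controls the integrand, and (\ref{eq:stab}) follows.
\end{proof}

We can now prove Theorems 3.6 and 3.5 of \cite{flows}, which are parts (a) and (b)
below.

\begin{theorem}\label{th:main}
Let $(X,h)$ be a complete Riemannian manifold. Assume that $\xi\in\G^1_0(X)$ has a
representative $(\xi_\eps)_\eps$ such that
\begin{itemize}
\item[(i)] $\|\xi_\eps(p)\|_h\le C$ for all $p\in X$ and all $\eps$, and
\item[(ii)] $\sup_K\|P\xi_\eps\|_h=O(|\log\eps|)$ for every $K\comp X$ and every first
 order linear differential operator $P$ on the sections of $TX$.
\end{itemize}
Then the following statements hold.
\begin{itemize}
\item[(a)] There is exactly one $\Phi\in\G[\R\times X,X]$ with
 \begin{align}
 \pa_t\Phi&=\xi\circ\Phi&&\text{in }\G^h[\R\times X,TX],\label{eq:f1}\\
 \Phi(0,.)&=\mathrm{id}_X&&\text{in }\G[X,X],\label{eq:f2}\\
 \Phi(t+s,.)&=\Phi(t,\Phi(s,.))&&\text{in }\G[\R^2\times X,X].\label{eq:f3}
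 \end{align}
\item[(b)] For all $t_0\in\R$ and $\tilde x_0\in\tilde X_c$ there is exactly one
 $x\in\G[\R,X]$ with $\dot x=\xi\circ x$ in $\G^h[\R,TX]$ and $x(t_0)=\tilde x_0$.
\end{itemize}
\end{theorem}

\begin{proof}
By (i), an integral curve of $\xi_\eps$ starting in $K\comp X$ stays in
$\{q: d_h(q,K)\le CT\}$ for $|t|\le T$. This set does not depend on $\eps$, and it is
compact by the Hopf--Rinow theorem. Hence each $\xi_\eps$ is complete and
$(\Phi^\eps)_\eps$ is c-bounded. In a chart, (i) bounds $\xi^j_\eps$ on compact sets.
The required bound on $\pa_i\xi^j_\eps$ is (ii) for the operators
$\eta\mapsto\chi\sum_j(\pa_i\eta^j)\pa_j$, with $\chi$ a cut-off function in the
chart. Lemma \ref{lem:mod} now gives $(\Phi^\eps)_\eps\in\EM[\R\times X,X]$.

\emph{Existence.} Equations (\ref{eq:f1})--(\ref{eq:f3}) hold for each $\Phi^\eps$,
hence for the class $\Phi$ of $(\Phi^\eps)_\eps$. For (b), let $(x_{0\eps})_\eps$
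represent $\tilde x_0$ and put $x_\eps(t):=\Phi^\eps(t-t_0,x_{0\eps})$. Since
$x_{0\eps}$ stays in a compact set, this net is c-bounded and, by (A), moderate. It
solves the initial value problem for each $\eps$, so its class $x$ is a solution.

\emph{Uniqueness.} Let $\Psi\in\G[\R\times X,X]$ satisfy (\ref{eq:f1}) and
(\ref{eq:f2}), and let $(\Psi^\eps)_\eps$ represent it. Given $f\in\D(X)$, $T>0$ and
$K\comp X$, apply Lemma \ref{lem:stab} with $p\in K$ and $y=\Psi^\eps(.,p)$. By (B)
and (C), the bracket in (\ref{eq:stab}) is negligible, uniformly in $p\in K$.
Therefore
\[
 \sup_{[-T,T]\times K}|f\circ\Psi^\eps-f\circ\Phi^\eps|
\]
is negligible, and $\Psi=\Phi$ by (B). If $(z_\eps)_\eps$ represents a solution in
(b), apply the lemma with $p=x_{0\eps}$ and $y=z_\eps(t_0+\,.\,)$. The bracket is
negligible by the initial condition and (C), so $(z_\eps)_\eps\sim(x_\eps)_\eps$
by (B).
\end{proof}

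\section{$\G$-complete vector fields}\label{sec:compl}

A generalized vector field for which statement (a) of Theorem \ref{th:main} holds is
called \emph{$\G$-complete} (\cite{flows}, Def.\ 3.7). In the proof above,
completeness of $h$ and conditions (i), (ii) served only to show that the classical
flows exist and form a moderate net. We have therefore proved the following criterion,
valid on any manifold.

\begin{corollary}\label{cor:crit}
Let $\xi\in\G^1_0(X)$ have a representative consisting of complete vector fields whose
flows form an element of $\EM[\R\times X,X]$. Then (a) and (b) of Theorem
\ref{th:main} hold. The generalized flow is already determined by (\ref{eq:f1}) and
(\ref{eq:f2}).
\end{corollary}

The Euclidean existence and uniqueness results of \cite{flows} (Th.\ 3.1 and 3.3),
which allow linear growth, are a special case.

\begin{corollary}
Let $X=\R^n$. Suppose that $|\xi_\eps(x)|\le C(1+|x|)$ for all $x$ and small $\eps$,
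and that $\sup_K|\nabla\xi_\eps|=O(|\log\eps|)$ for all $K\comp\R^n$. Then (a) and (b)
of Theorem \ref{th:main} hold.
\end{corollary}

\begin{proof}
We may set $\xi_\eps=0$ for the remaining values of $\eps$. The growth bound gives
$1+|\Phi^\eps_t(x)|\le(1+|x|)e^{C|t|}$, so the flows are global and c-bounded. Now
apply Lemma \ref{lem:mod} and Corollary \ref{cor:crit}.
\end{proof}

Corollary \ref{cor:crit} also covers fields for which Gronwall's lemma gives no useful
estimate. We illustrate this with the example that concludes \cite{flows}, allowing
the regularization to have any moderate scale.

\begin{example}
Let $X$ be the torus with angular coordinates $(\alpha,\beta)$, and let
$(\delta_\eps)_\eps\in\EM(\R)$ be a net of $2\pi$-periodic functions. The field
$\xi_\eps=\pa_\alpha+(1-\delta_\eps(\alpha))\pa_\beta$ has the flow
\[
 \Phi^\eps_t(\alpha,\beta)
 =\Big(\alpha+t,\ \beta+t-\int_\alpha^{\alpha+t}\delta_\eps(\gamma)\,d\gamma\Big)
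 \pmod{2\pi}.
\]
All derivatives of this expression are moderate and $X$ is compact, so $\xi$ is
$\G$-complete. For instance, $\delta_\eps$ may be the periodization of
$\eps^{-1}\rho(\alpha/\eps)$ with $\rho\in\D(\R)$ and $\int\rho=1$. Then $\xi_\eps$ is
unbounded as $\eps\to0$ and its first derivatives are of size $\eps^{-2}$, so both
(i) and (ii) fail.
\end{example}

\end{document}
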